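\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\title[Polynomial rigidity for unions of tubes]{Polynomial rigidity for unions of essentially distinct $\delta$-tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The union of $N$ essentially distinct $\delta$-tubes in $\R^n$ has measure $\gtrsim\sqrt N\delta^{n-1}$. Ren proved that if this bound is attained up to a factor $K$, then a proportion $c(K,n)>0$ of the tubes lie in a convex set of volume $\lesssim\sqrt N\delta^{n-1}$. We show that the proportion is $\gtrsim K^{-7}$ in every dimension, with no loss in $\delta$. In a convex set smaller by a factor $K$ the tubes have density $\gtrsim K^{-6}$, and $6$ is the best exponent valid in all dimensions. We also obtain the optimal proportion $K^{-2}$ in a convex set larger by a power of $K$. No enlargement is needed for $n=2$, or, at the cost of $K^{\eps}$, for $n=3$.
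\end{abstract}

\maketitle

\section{Introduction}
The Kakeya conjecture predicts that a subset of $\R^n$ containing a unit segment in every direction has dimension $n$. It was proved by Davies \cite{Da} for $n=2$ and by Wang and Zahl \cite{WZ} for $n=3$, and a proof for $n=4$ appears in the recent preprint \cite{OAI}. The theorem of Wang and Zahl is an inverse theorem: tubes in $\R^3$ overlap heavily only when they cluster in a convex set. For $n\ge4$ their estimate fails, because tubes can also cluster near a quadric (see \cite{GZ}). This article asks how much convex clustering is still forced in higher dimensions.

A \textbf{$\delta$-tube} is a solid cylinder of length $1$ and cross-sectional diameter $\delta$. A collection $\T$ of $\delta$-tubes is \textbf{essentially distinct} if $|T\cap T'|\le c_0|T|$ for all $T\ne T'$ in $\T$, where $c_0\in(0,1)$ is fixed. Ren \cite[Theorem 2.1]{Ren} showed that $N$ such tubes satisfy
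\begin{equation}\label{eq:ren}
\Big|\bigcup_{T\in\T}T\Big|\gtrsim\sqrt N\delta^{n-1},
\end{equation}
and that this is sharp for $N\lesssim\delta^{2-2n}$.

By a \textbf{prism of size $m$} we mean a set congruent to $E\times[0,2]$, where $E\subset\R^{n-1}$ is convex, is a union of balls of radius $9\delta$, has diameter at most $1$, and has measure $m\delta^{n-1}$. Such a prism has room for $\sim m^2$ essentially distinct tubes \cite[Theorem 4.3]{Ren}. The main rigidity theorem of Ren \cite[Theorem 4.5]{Ren} says that if
\begin{equation}\label{eq:K}
\Big|\bigcup_{T\in\T}T\Big|\le K\sqrt N\delta^{n-1},
\end{equation}
then a prism of size $\sim_K\sqrt N$ contains $\gtrsim_K N$ of the tubes. The dependence on $K$ is not tracked there. For $n\ge3$ the proof passes through a selection lemma \cite[Lemma 5.1]{Ren} which loses an exponential in a power of $K$.

We prove this theorem with polynomial bounds, for all $K\ge1$ and without factors $\delta^\eps$ or $\log(1/\delta)$. The statements are in Section~\ref{s:results}. Under \eqref{eq:K}, a prism of size $\lesssim\sqrt N$ contains $\gtrsim K^{-7}N$ tubes. For $1\le m\le\sqrt N/K$, a prism of size $\lesssim m$ contains $\gtrsim K^{-6}m^2$ tubes, and no exponent smaller than $6$ works in all dimensions. A prism of size $\lesssim K^{O_n(1)}\sqrt N$ contains $\gtrsim K^{-2}N$ tubes, which is optimal in every dimension. At size $\sqrt N$ we determine the optimal exponent for $n=2,3$, but not for $n\ge4$; see Remark~\ref{r:gap}.

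Section~\ref{s:lemmas} collects the lemmas. Our starting point is the box estimate of Guth \cite{Gu}. It attaches to each point of a union of tubes a convex body, no larger in volume than the union, which typically contains the tubes through that point. We show that the bodies at two points of one tube usually have a large intersection. For this we apply an integrated form of B\'ezout's theorem, used earlier by Zhang \cite{Zh}, to Guth's hypersurface together with its reflection in a point. A count of quadrilaterals then gives the prism. That count is in the spirit of the arithmetic method of Katz and Tao \cite{KT}, which Oberlin \cite{Ob} adapted to the X-ray transform. For a Radon-like operator, an inverse theorem with polynomial bounds was proved by Christ \cite{Ch2} by other means.

In Section~\ref{s:xray} we use the same bodies to make Ren's theorem on the convexity index quantitative. Sections~\ref{s:main}--\ref{s:low} contain the proofs of the three rigidity theorems.

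\medskip
Throughout, $n\ge2$, $d=n-1$, $0<\delta<1/100$, $K\ge1$, and $\T$ is a collection of $N\ge1$ essentially distinct $\delta$-tubes. We write $V=K\sqrt N\delta^{d}$ for the right side of \eqref{eq:K}, so that
\[
N\delta^{2d}=K^{-2}V^2.
\]
The constants $C,c$ and those implicit in $\lesssim$, $\sim$, $O(\cdot)$ depend only on $n$ and $c_0$, and on $\eps$ where it appears. They never depend on $K$, $N$ or $\delta$. The closed unit ball is $\B$. A \textbf{body} is a compact convex set with nonempty interior that is symmetric about the origin. The last coordinate of $\R^n=\R^d\times\R$ is called the height, and for a body $B\subset\R^n$ we put $B^0=\{a\in\R^d:(a,0)\in B\}$. If $B$ contains a vector of height $\gtrsim1$, then $|B^0|\lesssim|B|$.

\section{Rigidity with polynomial bounds}\label{s:results}
Two examples limit what can be true. The first bounds the proportion of the tubes that one prism can capture.

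\begin{Ex}\label{ex:copies}
Fill each of $k$ distant prisms of size $m$ with $\sim m^2$ tubes. Then $N\sim km^2$, and \eqref{eq:K} holds with $K\sim\sqrt k$. Every prism contains $\lesssim K^{-2}N$ tubes.
\end{Ex}

The second is the familiar quadric. It bounds the density of the tubes inside a prism.

\begin{Ex}\label{ex:quadric}
Let $d\ge3$ and $\delta\le\eta\le1/10$. Put
\[
G_\eta=\{(a,b)\in\R^d\times\R^d:\ |a|^2-1,\ |b|^2-1,\ a\cdot b\in[-\eta,\eta]\},
\]
so that $|G_\eta|\sim\eta^3$. For each $(a,b)$ in a maximal $C\delta$-separated subset of $G_\eta$, take the tube centered at $(a,0)$ and parallel to $(b,1)$. This gives $N\sim\eta^3\delta^{-2d}$ essentially distinct tubes. Their points $(x,t)$ satisfy $|x|^2=1+t^2+O(\eta)$, so the union has measure $\lesssim\eta$. Thus \eqref{eq:K} holds with $K\sim\eta^{-1/2}$, and $N\delta^{2d}\sim K^{-6}$.

Let $W$ be a prism of size $\lesssim m$ containing some of these tubes. The $\delta$-balls around their parameters $(a,b)$ lie in $G_{C\eta}$. They also lie in a translate of $P\times P$, where $P$ is a rectangular box containing $C(W-W)^0$ with $|P|\lesssim m\delta^d$. By rotational symmetry we may assume that $P$ is axis-parallel, with sides $r_1\ge\dots\ge r_d$.

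The map $(a',b')\mapsto(|a'|^2,a'\cdot b',|b'|^2)$ sends Lebesgue measure on $\R^3\times\R^3$ to a measure of density at most $2\pi^2$. (Use spherical coordinates for $a'$, and cylindrical coordinates about $a'$ for $b'$.) Hence, if the last $d-3$ coordinates of $a$ and $b$ are fixed, the corresponding slice of $G_{C\eta}$ has measure $\lesssim\eta^3$. The number of tubes in $W$ is therefore
\[
\lesssim\delta^{-2d}\eta^3(r_4\cdots r_d)^2\lesssim N(m\delta^d)^{2-6/d}.
\]
If $m\ge K^{-\beta}\sqrt N$, then $m\delta^d\gtrsim K^{-\beta-3}$, and we get
\begin{equation}\label{eq:upper}
\#\{T\in\T:T\subset W\}\lesssim K^{-6+6(\beta+3)/d}\,m^2.
\end{equation}
\end{Ex}

Here is our main theorem.

\begin{Thm}\label{t:main}
Suppose $\T$ satisfies \eqref{eq:K}. For every $m\ge1$ there is a prism of size $\lesssim m$ containing
\[
\gtrsim\min\big\{K^{-6}m^2,\ K^{-7}m\sqrt N,\ K^{-4}N\big\}
\]
tubes of $\T$. In particular:
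\begin{enumerate}[(a)]
\item for $1\le m\le\sqrt N/K$, a prism of size $\lesssim m$ contains $\gtrsim K^{-6}m^2$ tubes;
\item a prism of size $\lesssim\sqrt N$ contains $\gtrsim K^{-7}N$ tubes.
\end{enumerate}
\end{Thm}

By \eqref{eq:upper}, the exponent $6$ in (a) cannot be replaced by a smaller number independent of $n$. This remains so if one asks only for $m=K^{-\beta}\sqrt N$, with $\beta$ any fixed number.

The next two theorems match Example~\ref{ex:copies}.

\begin{Thm}\label{t:prop}
There is $\gamma=\gamma(n)$ such that, if $\T$ satisfies \eqref{eq:K}, then a prism of size $\lesssim K^\gamma\sqrt N$ contains $\gtrsim K^{-2}N$ tubes of $\T$.
\end{Thm}

\begin{Thm}\label{t:low}
Suppose $\T$ satisfies \eqref{eq:K}, and let $\eps>0$. There is a prism of size $\lesssim\sqrt N$ containing $\gtrsim K^{-2}N$ tubes if $n=2$, and $\gtrsim K^{-2-\eps}N$ tubes if $n=3$.
\end{Thm}

The case $n=2$ is C\'ordoba's $L^2$ argument \cite{Co}. For $n=3$, the bound $\delta^\eps K^{-2}N$ follows from \cite{WZ}, on which we rely. Our contribution there is to replace $\delta^\eps$ by $K^{-\eps}$, so that the result contains Ren's.

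Taking the least admissible $K$ in Theorem~\ref{t:main}(b) and using \eqref{eq:ren} gives a volume bound.

\begin{Cor}
If every convex set $W$ contains at most $\Delta|W|\delta^{1-n}$ tubes of $\T$, then $|\bigcup_{T\in\T}T|\gtrsim\Delta^{-1/7}N^{4/7}\delta^{n-1}$.
\end{Cor}

For $\Delta\sim1$ and $N\sim\delta^{1-n}$ this corresponds to dimension $(4n+3)/7$, which Katz and Tao \cite{KT} obtained for separated directions. For $n\ge9$ it exceeds the exponent $(n+2)/2$ that Wolff's argument \cite{Wo} gives under the present hypothesis (see \cite{Za}).

\begin{Rmk}\label{r:gap}
We do not claim that Theorem~\ref{t:main}(b) is sharp. By \eqref{eq:upper} with $\beta=0$, the best exponent there that is independent of $n$ lies between $6$ and $7$. We expect $6$, but have not proved it. We also do not know the best exponent in (a) or (b) for a fixed $n\ge4$.
\end{Rmk}

\section{Lemmas}\label{s:lemmas}
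We begin with two standard observations.

First, two points at distance $\gtrsim1$ lie in $O(1)$ common tubes of $\T$. Indeed, the directions of such tubes lie in an $O(\delta)$-cap, and their centers lie in an $O(\delta)\times\dots\times O(\delta)\times O(1)$ box parallel to the segment joining the points. So the tubes fall into $O(1)$ classes, within each of which any two overlap in more than a fraction $c_0$.

Now let $\cS\subset\T$, and let $Y(T)\subset T$ satisfy $|Y(T)|\gtrsim|T|$ for $T\in\cS$. The pairs in $Y(T)^2$ at distance $\gtrsim1$ have measure $\gtrsim\delta^{2d}$. Hence
\begin{equation}\label{eq:pairs}
\#\cS\cdot\delta^{2d}\lesssim\Big|\bigcup_{T\in\cS}Y(T)\Big|^2.
\end{equation}

Second, let $P,Q$ be bodies. Diagonalize their John ellipsoids simultaneously by a linear map of determinant $1$. Then $P$ and $Q$ lie in centered axis-parallel boxes, with sides $p_i$ and $q_i$ say, and contain fixed dilates of these boxes. The bodies $P\cap Q$ and $P+Q$ are comparable to the boxes with sides $\min(p_i,q_i)$ and $\max(p_i,q_i)$. It follows that
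\begin{equation}\label{eq:john}
|P+Q|\,|P\cap Q|\sim|P|\,|Q|,\qquad Q\subset C\frac{|Q|}{|P\cap Q|}P.
\end{equation}

\begin{Lem}\label{l:prism}
Let $\cS\subset\T$ lie in a ball of radius $O(1)$. Let $m\ge1$ and $w=m\delta^d$.
\begin{enumerate}[(a)]
\item Let $P,Q\subset\R^d$ be bodies containing $\delta\B$, and let $t-s\ge1/2$. Suppose every tube of $\cS$ meets both $(a+P)\times\{s\}$ and $(b+Q)\times\{t\}$. Then a prism of size $\lesssim m$ contains
\[
\gtrsim\min\Big\{1,\frac{w}{|P+Q|},\frac{w^2}{|P||Q|}\Big\}\#\cS
\]
tubes of $\cS$.
\item If the tubes of $\cS$ lie in a convex set $W$, then a prism of size $\lesssim m$ contains $\gtrsim\min\{1,w^2/|W|^2\}\#\cS$ of them.
\end{enumerate}
In both cases the selected tubes make an angle at most $\pi/4$ with the axis of the prism.
\end{Lem}

\begin{proof}
(a) We choose a body $R\supset\delta\B$ with $|R|\lesssim w$, and cover $P\times Q$ by translates of $R\times R$. There are three cases.

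If $w\ge|P+Q|$, take $R=P+Q$. One translate suffices.

If $w\le|P\cap Q|$, take $R=P\cap Q\cap r\B$, with $r\ge\delta$ chosen so that $|R|\sim w$. Then $O(|P||Q|/w^2)$ translates suffice.

Otherwise, use the coordinates above, and let $R$ be a box of volume $\sim w$ with sides $r_i$ between $p_i$ and $q_i$. The number of translates needed is $\lesssim\prod_i\max(p_i,q_i)/r_i\sim|P+Q|/w$.

By pigeonholing, a subcollection of the asserted cardinality meets both $(a'+R)\times\{s\}$ and $(b'+R)\times\{t\}$ for some $a',b'$. At the cost of a constant factor, all its tubes are within Hausdorff distance $1/10$ of one of them, $T_0$. Let $\pi$ be the orthogonal projection along $T_0$, and put $R'=\pi(R\times\{0\})$. Then $|R'|\le|R|$. Also $R'\supset c\delta\B$, since $T_0$ joins the heights $s$ and $t$ and so makes an angle $\gtrsim1$ with the horizontal.

Each selected tube $T$ has two points at distance at least $1/2$ whose projections lie in $\pi(T_0)+2R'$. Every point of $T$ is within $O(\delta)$ of an affine combination of these points with bounded coefficients. Hence all the sets $\pi(T)$ lie in one translate of $CR'$. Let $E$ be the $9\delta$-neighborhood of the convex hull of their union. Then $|E|\lesssim w$, the diameter of $E$ is at most $1/5+19\delta<1$, and the selected tubes lie in a copy of $E\times[0,2]$ with axis parallel to $T_0$.

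(b) At the cost of a constant factor, all tubes are within Hausdorff distance $1/10$ of one of them. We may take that tube to be vertical and centered at $0$. Since $W$ contains a vertical unit segment, its vertical projection $\pi(W)$ has measure $\lesssim|W|$. Apply (a) with $P=Q$ the closure of $\pi(W)-\pi(W)$ and $t=-s=1/4$.
\end{proof}

We quote the following theorem of Guth \cite{Gu} (see also \cite{CV}), in the form given by Zorin-Kranich \cite[Theorem 2.1]{ZK}, with equal weights. Here $Z_p$ is the real zero set of a polynomial $p$, and $\nu$ is a unit normal. Integrals over $Z_p$ are with respect to $(n-1)$-dimensional measure.

\begin{Thm}[Guth]\label{t:guth}
Let $\mathcal Q$ be a finite set of unit lattice cubes in $\R^n$. For all large $D$ there is a probability measure on the nonzero polynomials $p$ of degree $\lesssim D$ such that, for every $Q\in\mathcal Q$,
\[
\Big|\Big\{v\in\R^n:\E\int_{Z_p\cap Q}|v\cdot\nu|\le1\Big\}\Big|\lesssim D^{-n}\#\mathcal Q.
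\]
\end{Thm}

Parts (a) and (b) of the next lemma are essentially Guth's box estimate. Part (c) is the additional information we need.

\begin{Lem}\label{l:bodies}
Let $U\subset\R^n$ be a finite union of half-open cubes from a grid. There are norms $\|\cdot\|_x$, $x\in U$, constant on each cube, whose unit balls $B_x$ satisfy:
\begin{enumerate}[(a)]
\item $|B_x|\lesssim|U|$ for all $x\in U$;
\item $\int_{\ell\cap U}\|e\|_x\,dx\lesssim1$ for every line $\ell$ with unit direction $e$;
\item $\int_{U\cap(z-U)}|B_x\cap B_{z-x}|^{-1}dx\lesssim1$ for every $z\in\R^n$.
\end{enumerate}
\end{Lem}

\begin{proof}
The statement is invariant under dilating $U$ and the $B_x$ together, so assume that the cubes have side $1$. Apply Theorem~\ref{t:guth}, let $Q_x$ be the cube containing $x$, and set
\[
\|v\|_x=\frac1D\,\E\int_{Z_p\cap Q_x}|v\cdot\nu|.
\]
Then (a) holds. In particular this seminorm is a norm.

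The cubes meeting $\ell$ lie in the cylinder $\Sigma$ of radius $\sqrt n$ about $\ell$. Almost every line parallel to $\ell$ meets $Z_p$ in $\lesssim D$ points, so $\int_{Z_p\cap\Sigma}|e\cdot\nu|\lesssim D$ by the area formula. This gives (b).

For (c), we first note that the unit ball $B$ of any norm of the form $\|v\|=\int|v\cdot\xi|\,d\mu(\xi)$ satisfies
\begin{equation}\label{eq:zonoid}
|B|^{-1}\lesssim\int|\det(\xi_1,\dots,\xi_n)|\,d\mu(\xi_1)\cdots d\mu(\xi_n).
\end{equation}
Indeed, both sides change by the same factor under a linear map, so we may assume $\|v\|\sim|v|$. Then $\int\operatorname{dist}(\xi,H)\,d\mu(\xi)\gtrsim1$ for every proper subspace $H$. Integrating in $\xi_n,\dots,\xi_1$ successively gives \eqref{eq:zonoid}.

Fix $z$. Let $S_p=Z_p\cup(z-Z_p)$, which is the zero set of $p(y)p(z-y)$. For $x\in U\cap(z-U)$, the ball $x+\sqrt n\B$ contains both $Q_x$ and $z-Q_{z-x}$. Reflection in a point preserves normals up to sign. Therefore the norm
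\[
v\mapsto\frac1D\,\E\int_{S_p\cap(x+\sqrt n\B)}|v\cdot\nu|
\]
dominates both $\|\cdot\|_x$ and $\|\cdot\|_{z-x}$, and its unit ball lies in $B_x\cap B_{z-x}$. Apply \eqref{eq:zonoid} to this norm and integrate in $x$. The integral in (c) is then
\begin{equation}\label{eq:bezout}
\lesssim D^{-n}\,\E\int_{S_{p_1}\times\dots\times S_{p_n}}1_{\{\max_i|y_i-y_1|\le2\sqrt n\}}\,|\det(\nu_1,\dots,\nu_n)|,
\end{equation}
where $p_1,\dots,p_n$ are independent copies of $p$, and $\nu_i$ is the normal to $S_{p_i}$ at $y_i$.

Fix the $p_i$, and let $q_i$ be the square-free part of $p_i(y)p_i(z-y)$. Then $\nabla q_i\ne0$ on $S_{p_i}$ outside a set of dimension at most $n-2$, which we discard. Consider
\[
\Phi:S_{p_1}\times\dots\times S_{p_n}\to\R^{n(n-1)},\qquad\Phi(y_1,\dots,y_n)=(y_2-y_1,\dots,y_n-y_1).
\]
Its Jacobian is $|\det(\nu_1,\dots,\nu_n)|$. To see this, compute the absolute determinant of the linear map
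\[
(v_1,\dots,v_n)\mapsto\big((v_i-v_1)_{i\ge2},\ (v_i\cdot\nu_i)_{i\ge1}\big)
\]
of $\R^{n^2}$ in two ways. Splitting each $v_i$ into tangential and normal parts gives the Jacobian of $\Phi$. Using the coordinates $v_1$ and $v_i-v_1$ gives $|\det(\nu_1,\dots,\nu_n)|$.

A point of $\Phi^{-1}(u_2,\dots,u_n)$ at which the Jacobian is nonzero corresponds to a nondegenerate solution of
\[
q_1(y)=q_2(y+u_2)=\dots=q_n(y+u_n)=0.
\]
By B\'ezout's theorem there are $\lesssim D^n$ such solutions. The $u_i$ range over a bounded set, so the area formula shows that \eqref{eq:bezout} is $\lesssim1$.
\end{proof}

The last lemma is used only for Theorems~\ref{t:prop} and~\ref{t:low}. It is a form of the known fact that the triangular group has finite Nagata dimension (compare \cite{LS}), and we include a proof. Let $\cG$ be the group of upper triangular $(n+1)\times(n+1)$ matrices with positive diagonal. Put $\cG_L=\{g\in\cG:\|g\|,\|g^{-1}\|\le L\}$.

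\begin{Lem}\label{l:cover}
For $L\ge2$ there are countably many Borel sets $H_i\subset\cG$ such that every point lies in $O(1)$ of them, every set $g\cG_L$ lies in one of them, and $H_i^{-1}H_i\subset\cG_{L^C}$.
\end{Lem}

\begin{proof}
Let $\cN$ be the unipotent subgroup, and let $\cN_R$ be the set of $u\in\cN$ with $|u_{ij}|\le R^{j-i}$. Conjugation by a diagonal matrix takes $\cN_1$ to $\cN_R$. Hence $\cN_R\cN_R$ and $\cN_R^{-1}$ lie in $\cN_{CR}$, and the Haar measure of $\cN_R$ is proportional to a fixed power of $R$.

Put $R=L^4$, and take a maximal disjoint family of sets $u_j\cN_R$. The sets $u_j\cN_{C_1R}$ cover $\cN$. Choose $C_2$ with $\cN_{C_1R}\cN_R\subset\cN_{C_2R}$. By comparing Haar measures, the sets $u_j\cN_{C_2R}$ have bounded overlap.

Let $\cD_r$ be the set of diagonal matrices with entries in $[L^{-r},L^r]$. For $\lambda$ diagonal with entries in $L^{\Z}$, set
\[
H_{\lambda,j}=\lambda u_j\cN_{C_2R}\cD_2.
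\]
The last property is clear. The diagonal of a given matrix leaves $O(1)$ choices of $\lambda$, and each of these leaves $O(1)$ choices of $j$. This is the first property.

Finally, write $g=\lambda ua$ with $a\in\cD_1$ and $u\in u_j\cN_{C_1R}$. Every $h\in\cG_L$ equals $u'a'$, where $a'\in\cD_1$ and $u'\in\cN$ has entries at most $L^2$ in absolute value. Then $au'a^{-1}\in\cN_R$, so $gh=\lambda u(au'a^{-1})aa'\in H_{\lambda,j}$.
\end{proof}

\section{X-ray transform and convexity}\label{s:xray}
For $E\subset\R^n$ with $0<|E|<\infty$, Ren introduced the \textbf{convexity index}
\[
c(E)=\frac{2}{n(n+1)|E|^2}\int|E\cap\ell|^{n+1}d\ell\in(0,1],
\]
where the integral is over all lines. By \cite[Theorem 6.6]{Ren}, if $c(E)\sim1$, then some convex set $F$ has $|F|\sim|E|\sim|E\cap F|$. We do not need this for the rigidity theorems, but Lemma~\ref{l:bodies} gives a short proof of a stronger statement.

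\begin{Thm}
There is a convex set $F$ with $|F|\lesssim c(E)^{-1/(n-1)}|E|$ and $|E\cap F|\gtrsim c(E)|E|$.
\end{Thm}

The proportion $c(E)$ is optimal, as a union of equal balls placed very far apart shows.

\begin{proof}
The X-ray transform is bounded from $L^{(n+1)/2}$ to $L^{n+1}$ \cite{Ch1}, so $c(E)$ is continuous under approximation of $E$ in measure. We may thus assume that $E$ is a finite union of grid cubes and, after dilating, that $|E|=1$. Apply Lemma~\ref{l:bodies} with $U=E$.

Let $L(x,e)=|E\cap(x+\R e)|$. By part (b) of that lemma, on any line $\ell$ with direction $e$ we have $L(x,e)\|e\|_x\le C$ for at least half of the points $x\in E\cap\ell$. Hence
\[
c(E)\lesssim\int_E\int_{S^{n-1}}L(x,e)^n\,1_{\{L(x,e)\|e\|_x\le C\}}\,de\,dx.
\]
Fix $x$ for which the inner integral is $\gtrsim c(E)$. Put $r(e)=1/\|e\|_x$ and $F_j=x+2^jB_x$, so that $|F_j|\lesssim2^{jn}$. Write $L(x,e)=\sum_{j\ge0}L_j(e)$, where $L_0$ is the contribution of $F_0$ and $L_j$ is that of $F_j\setminus F_{j-1}$. When $L\le Cr$ we have $L^n\lesssim L_0^n+r^{n-1}\sum_{j\ge1}L_j$. In polar coordinates about $x$,
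\[
\int L_0^n\,de\lesssim|E\cap F_0|,\qquad\int(2^jr)^{n-1}L_j\,de\lesssim|E\cap F_j|\quad(j\ge1).
\]
Therefore $c(E)\lesssim\sum_{j\ge0}2^{-j(n-1)}|E\cap F_j|$.

Let $A=c(E)^{-1/(n-1)}$, and let $\eta$ be the supremum of $|E\cap F|$ over convex $F$ with $|F|\le A$. Cutting $F_j$ by parallel hyperplanes gives $|E\cap F_j|\lesssim\eta+\min\{1,2^{jn}\eta/A\}$. Summing in $j$,
\[
c(E)\lesssim\eta+(\eta/A)^{(n-1)/n}.
\]
Whichever term dominates, $\eta\gtrsim c(E)$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}
Let $U$ be the union of the half-open cubes of the $\delta$-grid that meet a tube. Each of these cubes is within $O(\delta)$ of a ball of radius $\delta/2$ contained in a tube, so $|U|\lesssim V$. Let $B_x$ be the bodies from Lemma~\ref{l:bodies}.

\begin{Prop}\label{p:pairs}
After rotating the coordinates and dilating all $B_x$ by a constant, the following holds. There is $\T'\subset\T$ with $\#\T'\gtrsim N$, and for each $T\in\T'$ there is $\Gamma_T\subset T\times T$ with $|\Gamma_T|\gtrsim\delta^{2d}$, such that all $(x,y)\in\Gamma_T$ satisfy
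\begin{equation}\label{eq:good}
y_n-x_n\ge\tfrac12,\qquad T-T\subset B_x\cap B_y,\qquad|B_x\cap B_y|\gtrsim K^{-2}V.
\end{equation}
\end{Prop}

\begin{proof}
Keep $\gtrsim N$ tubes whose directions are within $1/100$ of a fixed direction, which we take to be vertical. For such a tube $T$, let $v_0,\dots,v_d$ be an orthonormal basis with $v_0$ along $T$. The projection of $T$ along $v_0$ has measure $\sim\delta^d$, and its projection along any other $v_j$ has measure $\sim\delta^{d-1}$. By Lemma~\ref{l:bodies}(b) and Fubini's theorem,
\[
\int_T\Big(\|v_0\|_x+\delta\sum_{j=1}^d\|v_j\|_x\Big)dx\lesssim\delta^d.
\]
The integrand bounds $\|v\|_x$ for all $v\in T-T$. So, after dilating the bodies by a constant, $T-T\subset B_x$ for all $x\in T$ outside a set of measure at most $|T|/100$.

A proportion $0.08$ of the pairs $(x,y)\in T\times T$ have $y$ at least $0.6$ above $x$ along the axis of $T$, and these pairs satisfy $y_n-x_n\ge1/2$. Hence the set $\Gamma_T^*$ of pairs satisfying the first two conditions in \eqref{eq:good} has measure at least $0.06|T|^2$.

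The sets $\Gamma_T^*$ have bounded overlap, by the first observation of Section~\ref{s:lemmas}. If $(x,y)\in\Gamma_T^*$, then $(x+y)/2\in T$, so $z=x+y$ lies in the dilate $2U$. Lemma~\ref{l:bodies}(c) now gives
\[
\sum_T\iint_{\Gamma_T^*}\frac{dx\,dy}{|B_x\cap B_y|}\lesssim\int_{2U}\int_{U\cap(z-U)}\frac{dx\,dz}{|B_x\cap B_{z-x}|}\lesssim V.
\]
For half of the tubes the summand is $\lesssim V/N$; these form $\T'$. For $T\in\T'$, Markov's inequality gives $|B_x\cap B_y|\gtrsim N\delta^{2d}/V=K^{-2}V$ on at least half of $\Gamma_T^*$. Let $\Gamma_T$ be that part.
\end{proof}

Let $\Gamma=\bigcup_{T\in\T'}\Gamma_T\subset U\times U$. Then $|\Gamma|\gtrsim N\delta^{2d}=K^{-2}V^2$. Two applications of the Cauchy--Schwarz inequality give
\[
\int1_\Gamma(x,y)1_\Gamma(x',y)1_\Gamma(x,y')1_\Gamma(x',y')\,dx\,dy\,dx'\,dy'\ge\frac{|\Gamma|^4}{|U|^4}.
\]
We may therefore fix $(x,y)\in\Gamma$ such that
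\[
\Gamma'=\{(x',y')\in\Gamma:(x',y)\in\Gamma,\ (x,y')\in\Gamma\}
\]
has measure at least $|\Gamma|^3/|U|^4\gtrsim K^{-6}V^2$. By \eqref{eq:good}, every $(x',y')\in\Gamma'$ satisfies
\begin{equation}\label{eq:in}
x'\in y+B_y,\qquad y'\in x+B_x.
\end{equation}

The points $x'$ and $y'$ are within distance $3$ of $x$. By Fubini's theorem there are heights $s,t$, with $t-s\ge1/2$, such that the slice $\{x'_n=s,\ y'_n=t\}$ of $\Gamma'$ has $2d$-dimensional measure $\gtrsim K^{-6}V^2$. Let $\cS$ be the set of tubes that contain both points of some pair in this slice. Every pair in the slice lies in such a tube, and one tube accounts for measure $\lesssim\delta^{2d}$. Thus
\[
\#\cS\gtrsim K^{-6}V^2\delta^{-2d}=K^{-4}N.
\]

Put $P=2B_y^0$ and $Q=2B_x^0$. By \eqref{eq:in}, all tubes of $\cS$ meet one translate of $P$ at height $s$ and one translate of $Q$ at height $t$. They also lie in $x+5\B$. By \eqref{eq:good}, both $B_x$ and $B_y$ contain $\delta\B$ and a vector of height at least $1/2$. Hence $P,Q\supset\delta\B$ and $|P|,|Q|\lesssim V$. Moreover, by \eqref{eq:john} and \eqref{eq:good},
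\[
|P+Q|\lesssim|B_x+B_y|\sim\frac{|B_x||B_y|}{|B_x\cap B_y|}\lesssim K^2V.
\]
Since $m\delta^d/V=m/(K\sqrt N)$, Lemma~\ref{l:prism}(a) gives a prism of size $\lesssim m$ containing
\[
\gtrsim K^{-4}N\min\Big\{1,\frac{m}{K^3\sqrt N},\frac{m^2}{K^2N}\Big\}
\]
tubes. This is the required bound.\qed

\section{Proof of Theorem~\ref{t:prop}}
We prove slightly more, for use in the next section.

\begin{Prop}\label{p:cluster}
Under \eqref{eq:K}, there are a prism of size $\lesssim K^\gamma\sqrt N$, a collection $\T_1\subset\T$ of $N_1\gtrsim K^{-2}N$ tubes inside it, and sets $Y(T)\subset T$ with $|Y(T)|\gtrsim|T|$, such that
\begin{equation}\label{eq:mult}
\Big|\bigcup_{T\in\T_1}Y(T)\Big|\lesssim\frac{N_1}{N}V.
\end{equation}
The tubes of $\T_1$ make an angle at most $\pi/4$ with the axis of the prism.
\end{Prop}

\begin{proof}
Keep the notation of Proposition~\ref{p:pairs}. By John's theorem there are upper triangular matrices $A_x$ with positive diagonal, constant on each cube of $U$, such that $A_x\B\subset B_x\subset\sqrt nA_x\B$. Identify the affine map $v\mapsto x+A_xv$ with
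\[
g_x=\begin{pmatrix}A_x&x\\0&1\end{pmatrix}\in\cG.
\]
Let $(x,y)\in\Gamma_T$. By \eqref{eq:john} and \eqref{eq:good}, we have $B_y\subset CK^2B_x$ and $y-x\in B_x$, and the same holds with $x$ and $y$ exchanged. So $g_y\in g_x\cG_L$ for some $L\sim K^2$ with $L\ge2$. Take the sets $H_i$ from Lemma~\ref{l:cover}, and for $k\in\Z^n$ put
\[
U_{i,k}=\{x\in U:g_x\in H_i,\ |x-k|\le n+2\}.
\]
These sets have bounded overlap, so $\sum_{i,k}|U_{i,k}|\lesssim V$.

For $T\in\T'$, choose $x_T$ such that $Y(T)=\{y:(x_T,y)\in\Gamma_T\}$ has measure $\gtrsim|T|$. Then $\{x_T\}\cup Y(T)$ lies in some $U_{i,k}$, and we assign $T$ to one such set. There is a set $U_{i,k}$ that receives a nonempty collection $\T_1$ of $N_1\gtrsim N|U_{i,k}|/V$ tubes. This gives \eqref{eq:mult}. Combining it with \eqref{eq:pairs}, we get $N_1\delta^{2d}\lesssim N_1^2V^2/N^2$, that is, $N_1\gtrsim K^{-2}N$.

Fix $x_0\in U_{i,k}$. Since $H_i^{-1}H_i\subset\cG_{L^C}$, every $T\in\T_1$ satisfies
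\[
T\subset x_T+B_{x_T}\subset g_{x_T}(\sqrt n\B)\subset x_0+CL^CB_{x_0}.
\]
The last set is convex and has volume $\lesssim K^\gamma\sqrt N\delta^d$ for some $\gamma=\gamma(n)$. The tubes of $\T_1$ also lie in a ball of radius $O(1)$. By Lemma~\ref{l:prism}(b), a fixed proportion of them lie in a prism of size $\lesssim K^\gamma\sqrt N$ and satisfy the angle condition. Passing to these tubes changes only the constants.
\end{proof}

\section{Proof of Theorem~\ref{t:low}}\label{s:low}
\emph{Case 1: $n=2$.} Let $M$ be the largest number of tubes in a prism of size at most $C\sqrt N$, with $C$ large. Fix $T\in\T$ and a dyadic number $1\le r\lesssim1/\delta$. The tubes meeting $T$ at angle at most $r\delta$ lie in an $O(r\delta)\times O(1)$ rectangle. Their number is at most $N$. It is also $\lesssim r^2$ by \eqref{eq:pairs}, and $\lesssim M\max\{1,r^2/N\}$ by Lemma~\ref{l:prism}(b). A tube at angle $\sim r\delta$ meets $T$ in area $\lesssim\delta/r$. Summing over dyadic $r$,
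\[
\sum_{T'\in\T}|T\cap T'|\lesssim\delta\sum_{r\le\sqrt N}\min\Big\{r,\frac Mr\Big\}+\delta\sum_{r>\sqrt N}\min\Big\{\frac{Mr}N,\frac Nr\Big\}\lesssim\delta\sqrt M.
\]
The Cauchy--Schwarz inequality gives $K\sqrt N\delta\gtrsim N\delta/\sqrt M$, so $M\gtrsim K^{-2}N$.

\medskip
\emph{Case 2: $n=3$.} We use the following consequence of \cite[Corollary 1.10]{WZ}. In it, a $\rho$-tube is the $\rho$-neighborhood of a unit segment, and essential distinctness is taken with constant $1/2$.

\begin{Thm}[Wang--Zahl]\label{t:wz}
Let $\eps,\lambda>0$, and let $\rho$ be sufficiently small. Let $\cS$ be a nonempty collection of essentially distinct $\rho$-tubes in the unit ball of $\R^3$. Suppose $|S\cap Y|\ge\lambda|S|$ for all $S\in\cS$. Then some convex set $W$ with $|W|>0$ contains $\gtrsim_{\eps,\lambda}\rho^\eps\,\#\cS\,|W|/|Y|$ tubes of $\cS$.
\end{Thm}

We first remove the scale from this statement. This uses a high--low decomposition of the kind in \cite{GSW}. For $f$ supported in $\R^2\times[0,2]$ and $a,b\in\R^2$, write $Xf(a,b)=\int_0^2f(a+tb,t)\,dt$.

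\begin{Lem}\label{l:cont}
Let $G\subset\B\times\B\subset\R^4$ have positive measure, and let $Y\subset\R^2\times[0,2]$ satisfy $X1_Y\ge\lambda>0$ on $G$. Then there are a body $P\subset\R^2$ and a translate $\Pi$ of $P\times P$ with
\[
\frac{|G\cap\Pi|}{|G|}\gtrsim_{\eps,\lambda}|G|^\eps\frac{|P|}{|Y|}.
\]
\end{Lem}

\begin{proof}
Constants in this proof may depend on $\lambda$. We may assume $Y\subset3\B\times[0,2]$. Let $f=1_Y$, and let $f_\rho$ be the average of $f$ over horizontal discs of radius $\rho$. Put $h=f-f_\rho$, so that $|\hat h(\xi,\tau)|^2\lesssim\rho|\xi||\hat f(\xi,\tau)|^2$. The Fourier transform of $Xh(a,b)$ in $a$ is $\hat h(\xi,-b\cdot\xi)$. Hence
\[
\int_{\B}\int_{\R^2}|Xh|^2\,da\,db\lesssim\iint|\xi|^{-1}|\hat h(\xi,\tau)|^2\,d\xi\,d\tau\lesssim\rho|Y|\lesssim\rho.
\]
Take $\rho=c|G|$ with $c$ small. Then $Xf_\rho\ge\lambda/2$ on a set $G'\subset G$ with $|G'|\ge|G|/2$. So $Y'=\{f_\rho\ge\lambda/8\}$ satisfies $X1_{Y'}\ge\lambda/4$ on $G'$. Let $Y''$ be the horizontal $C\rho$-neighborhood of $Y'$. Since $1_{Y''}\lesssim f_{(C+1)\rho}$, we have $|Y''|\lesssim|Y|$.

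Divide $\R^4$ into cubes of side $\rho$, and discard those in which the density of $G'$ is less than a small multiple of $|G|$. By pigeonholing, there is a $C\rho$-separated family of cubes that contain comparable amounts of $G'$, with total $\gtrsim|G|/\log(1/\rho)$. For the center $(a,b)$ of each of these cubes, extend the segment $\{(a+tb,t):0\le t\le2\}$ symmetrically to length $6$, and take its $\rho$-neighborhood. These tubes are essentially distinct, and a fixed proportion of each lies in $Y''$.

After a translation and a dilation by $1/6$, Theorem~\ref{t:wz} applies. It gives a convex set $W$ containing a proportion $\gtrsim\rho^{\eps/2}|W|/|Y|$ of the tubes. The corresponding cubes lie in a translate of $P\times P$, where $P$ is the closure of $C(W-W)^0$, and $|P|\lesssim|W|$. The lemma follows, since $\rho^{\eps/2}/\log(1/\rho)\gtrsim|G|^\eps$.
\end{proof}

Now apply Proposition~\ref{p:cluster}. Choose coordinates so that the prism is $E\times[0,2]$ with $0\in E$, and let $Y=\bigcup_{T\in\T_1}Y(T)$. For $T\in\T_1$, consider the ball of radius $C\delta$ in $\R^4$ about the parameters $(a,b)$ of the axis of $T$. By Fubini's theorem, the integral of $X1_Y$ over this ball is $\gtrsim\delta^2|Y(T)|\gtrsim\delta^4$. As $X1_Y\le2$, we have $X1_Y\gtrsim1$ on a subset $G_T$ of the ball with $|G_T|\sim\delta^4$. The balls have bounded overlap, so $G=\bigcup_{T\in\T_1}G_T$ has measure $\sim N_1\delta^4$. Also $G\subset C(E-E)\times C(E-E)$.

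There is a linear map of $\R^2$, with determinant $\sim1/|E|$, that sends $C(E-E)$ into $\B$. Applied to the horizontal variables, it turns $G$ into a set of measure
\[
\sim N_1\delta^4/|E|^2\gtrsim K^{-2\gamma-2}.
\]
It does not change the ratios $|G\cap\Pi|/|G|$ and $|P|/|Y|$. Apply Lemma~\ref{l:cont} with $\eps/(4\gamma+4)$ in place of $\eps$, undo the map, and use \eqref{eq:mult}. We obtain a body $P$ and a translate $\Pi$ of $P\times P$ with
\[
|G\cap\Pi|\gtrsim K^{-\eps/2}\delta^4|P|\frac NV=\Delta\delta^2|P|,\qquad\text{where }\Delta=K^{-1-\eps/2}\sqrt N.
\]

Write $|P+\delta\B|=u\delta^2$. By \eqref{eq:john},
\[
|G_T\cap\Pi|\lesssim\delta^2|P\cap\delta\B|\sim\delta^2|P|/u.
\]
So the number $M$ of tubes $T\in\T_1$ for which $G_T$ meets $\Pi$ satisfies $M\gtrsim\Delta u$. These tubes lie in a convex subset of the prism whose horizontal sections are contained in translates of $C(P+\delta\B)$. That set has volume $\lesssim u\delta^2$. Hence $M\lesssim u^2$ by \eqref{eq:pairs}, and so $u\gtrsim\Delta$.

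By Lemma~\ref{l:prism}(b) and $M\le N$, a prism of size $\lesssim\sqrt N$ contains
\[
\gtrsim\min\Big\{M,\frac{MN}{u^2}\Big\}\ge\min\Big\{M,\frac{M^2}{u^2}\Big\}\gtrsim\Delta^2=K^{-2-\eps}N
\]
tubes.\qed

\end{document}
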